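\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\JS}{{\mathcal{Z}}}
\newcommand{\Aff}{{\mathrm{Aff}}}
\newcommand{\Inf}{{\mathrm{Inf}}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[Real rank zero and approximate divisibility]{Real rank zero
with arbitrary dimension growth, and a criterion for approximate divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Let $A$ be a simple unital AH~algebra of real rank zero,
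with arbitrary dimension growth.
We show that $K_0 (A)$ is weakly unperforated whenever its infinitesimal
subgroup is finitely generated,
or becomes so after multiplication by a positive integer.
If such an algebra has stable rank one,
then it is tracially AF and classifiable.

We also show that a simple separable unital nuclear C*-algebra $A$
which has a tracial state and satisfies the UCT is approximately divisible
exactly when it is $\JS$-stable and the closure of the image of $K_0 (A)$
in $\Aff (T (A))$ is a linear subspace.
This settles the problems on approximate divisibility and on the Riesz property
which Phillips left open for direct limits of recursive subhomogeneous algebras.
\end{abstract}

\maketitle

\section{Introduction}

Phillips~\cite{Ph} characterized real rank zero for simple unital direct limits
of recursive subhomogeneous algebras with no dimension growth.
He conjectured that the algebras of real rank zero in this class are tracially AF.
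He also asked which algebras in the class are approximately divisible,
and for which of them $K_0$ is a Riesz group.

The conjecture follows from work of Winter~\cite{W1, W2, W3}.
Recently Lin~\cite{L4} proved that every simple separable unital finite nuclear
$\JS$-stable C*-algebra of real rank zero is tracially AF.
The question behind the conjecture is therefore whether real rank zero
forces regularity when nothing is assumed about dimension growth;
see~\cite{STW}.
Its classical form concerns AH~algebras.
Without real rank zero, $K_0$ of a simple AH~algebra can be perforated~\cite{Vl}.
With real rank zero and stable rank one,
perforation is the only obstruction to being tracially AF~\cite{L1}.
Perforation has been ruled out for contractible base spaces~\cite{L2}
and for diagonal connecting maps~\cite{Ni}.
For arbitrary systems, the closest earlier result is due to Lin~\cite{L2}.
It assumes that the group $\Inf (A)$ of infinitesimal elements of $K_0 (A)$
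is a torsion group of bounded exponent.

Our first result allows infinitesimals of infinite order.
If $A$ is a simple unital AH~algebra of real rank zero
and $k \cdot \Inf (A)$ is finitely generated for some $k \geq 1$,
then $K_0 (A)$ is weakly unperforated (Theorem~\ref{Main1}).
In particular, every simple unital AH~algebra with real rank zero,
stable rank one and finitely generated $K_0$-group is classifiable.
As in~\cite{L2}, we compare a vector bundle with the trivial bundle of the same rank.
The new ingredient is that one projection of small trace dominates
the whole reduced K-theory of a given building block.

This falls short of a solution of the problem for all AH~algebras.
We do not know whether the hypothesis on $\Inf (A)$ can be removed,
or whether stable rank one is automatic.

Our second result answers the two other questions of~\cite{Ph} completely,
and for a larger class of algebras.
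Approximate divisibility was introduced in~\cite{BKR},
and it implies $\JS$-stability~\cite{TW}.
It is known for infinite dimensional simple unital AH~algebras
with no dimension growth~\cite{EGL},
and for infinite dimensional simple separable unital nuclear
tracially AF algebras~\cite{MS}.
In Theorem~\ref{Main2} we show that,
for simple separable unital nuclear $\JS$-stable algebras satisfying the UCT,
the K-theoretic obstruction found in~\cite{BKR} is the only one.
The main tool is the classification of lifts of~\cite{CGSTW}.
The criterion for the Riesz property is Corollary~\ref{Riesz}.

Section~\ref{Sec:Pre} fixes notation and states the results we import.
The small projections are constructed in Section~\ref{Sec:Small},
and are applied to AH~algebras in Section~\ref{Sec:RR}.
Section~\ref{Sec:AD} treats approximate divisibility and the Riesz property,
and Section~\ref{Sec:Exs} gives examples.

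\section{Preliminaries}\label{Sec:Pre}

\begin{ntn}
For a unital C*-algebra $A$, we write $T (A)$ for the tracial state space,
and $\rho \colon K_0 (A) \to \Aff (T (A))$ for the pairing with traces.
We set $\Inf (A) = \ker (\rho)$.
Traces are extended to matrices without normalization.
An inequality $\rho (x) > 0$ means that $\rho (x) (\tau) > 0$ for every $\tau \in T (A)$.

Cuntz subequivalence is written $a \precsim b$.
For projections it is Murray--von Neumann subequivalence.
We use the standard facts that $a + b \precsim a \oplus b$,
and that $\| a - b \| < \ep$ implies $(a - \ep)_+ \precsim b$.
\end{ntn}

\begin{dfn}\label{AH}
A unital {\emph{AH~algebra}} is a direct limit $A$ of algebras
$A_n = P_n M_{k (n)} (C (X_n)) P_n$, with unital maps
$\ph_{n, m} \colon A_n \to A_m$ and $\ph_n \colon A_n \to A$.
Here $X_n$ is a finite complex, possibly disconnected,
and $P_n$ is a nowhere vanishing projection.
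The maps need not be injective, and $\dim (X_n)$ is unrestricted.

We identify projections in matrices over $A_n$ with vector bundles over $X_n$.
Each $y \in X_n$ gives a homomorphism $\rank_y \colon K_0 (A_n) \to \Z$.
A class is {\emph{reduced}} if its rank is zero at every point.
Let $\Gamma_n \subset K_0 (A)$ be the image of the group of reduced classes
in $K_0 (A_n)$, and let $\Gamma = \bigcup_n \Gamma_n$.
\end{dfn}

A point evaluation of $A_m$ restricts on $A_n$ to a direct sum of point evaluations.
So the maps $\ph_{n, m}$ preserve reduced classes, and the groups $\Gamma_n$ increase.
Every tracial state on $A_n$ is an average of the normalized traces at points,
so $\Gamma \subset \Inf (A)$.

Let $\theta_{n, i}$ be the trivial line bundle on the $i$-th component of $X_n$.
If $x \in K_0 (A_n)$ has rank $r_i$ on that component, then
\begin{equation}\label{Eq:Split}
x - \sum_i r_i [\theta_{n, i}] \quad {\mbox{is reduced.}}
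\end{equation}

The next lemma is standard; compare Lemma~3.4 of~\cite{Ph}.

\begin{lem}\label{Ranks}
Let $A$ be as in Definition~\ref{AH}.
\begin{itemize}
\item[(1)]
Suppose $x \in K_0 (A_n)$ and $\rho ((\ph_n)_* (x)) > 0$.
Then there is $\delta > 0$ such that
$\rank_y ((\ph_{n, m})_* (x)) \geq \delta \cdot \rank_y (P_m)$
for all large $m$ and all $y \in X_m$.
\item[(2)]
If $A$ is simple and infinite dimensional,
then $\min_{y \in X_m} \rank_y (P_m) \to \infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y_j \in X_{m_j}$, with $m_j \to \infty$.
The limit along a free ultrafilter of the normalized traces at the points $y_j$
defines a tracial state on $A$.
So (1) holds with $\delta$ equal to half the minimum of $\rho ((\ph_n)_* (x))$.
If $\rank_{y_j} (P_{m_j}) = N$ for all $j$,
then the limit of the evaluations at the $y_j$
is a unital homomorphism $A \to M_N$.
This proves~(2).
\end{proof}

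\begin{thm}[Lin~\cite{L1}]\label{Lin}
A simple unital AH~algebra with real rank zero, stable rank one,
and weakly unperforated $K_0$-group is tracially AF.
It is isomorphic to an AH~algebra with no dimension growth.
\end{thm}

For Section~\ref{Sec:AD}, let $B$ be a simple separable unital nuclear
$\JS$-stable C*-algebra with $T (B) \neq \varnothing$.
By~\cite{Ro}, $B$ has stable rank one, hence cancellation of projections,
and $\rho (x) > 0$ implies $x \in K_0 (B)_+$.
Put $B_{\infty} = l^{\infty} (B) / c_0 (B)$,
and let $\iota \colon B \to B_{\infty}$ be the inclusion as constant sequences.
The trace-kernel ideal $J_B \subset B_{\infty}$ consists of the classes of sequences
with $\sup_{\tau \in T (B)} \tau (b_n^* b_n) \to 0$.
The quotient map is $q \colon B_{\infty} \to B^{\infty} = B_{\infty} / J_B$.
A {\emph{limit trace}} is a trace of the form $(b_n) \mapsto \lim_{\omega} \tau_n (b_n)$,
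with $\tau_n \in T (B)$ and $\omega$ a free ultrafilter.

Since $B$ is $\JS$-stable, every matrix algebra embeds unitally
in $B^{\infty} \cap q \iota (B)'$.
Two lifts $\psi_1, \psi_2 \colon C \to B_{\infty}$ of the same homomorphism
to $B^{\infty}$ determine a class $[\psi_1, \psi_2] \in KL (C, J_B)$.
This class is natural in $C$, and
$[\psi_1, \psi_2] + [\psi_2, \psi_3] = [\psi_1, \psi_3]$.
Groups $KK$ and $KL$ with nonseparable second variable,
and the UCT for them, are understood as in~\cite{CGSTW}.

\begin{thm}[Carri\'on, Gabe, Schafhauser, Tikuisis, White~\cite{CGSTW}]\label{Lifts}
Let $B$ be as above.
Then $K_1 (B^{\infty}) = 0$, the group $K_0 (B^{\infty})$ is uniquely divisible,
and its elements are separated by the limit traces.
Moreover, let $C$ be separable, unital and nuclear,
and let $\vartheta \colon C \to B^{\infty}$ be a unital homomorphism
which sends every nonzero element to a full element.
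\begin{itemize}
\item[(1)]
If $\kappa \in KK (C, B_{\infty})$ satisfies $[q] \circ \kappa = [\vartheta]$
and $\kappa_* ([1]) = [1]$,
then $\vartheta$ has a unital lift $C \to B_{\infty}$.
\item[(2)]
If $\psi$ is a unital lift of $\vartheta$ and $\lambda \in KL (C, J_B)$
satisfies $\lambda_* ([1]) = 0$,
then there is a unital lift $\psi'$ with $[\psi', \psi] = \lambda$.
\item[(3)]
Unital lifts $\psi_1, \psi_2$ of $\vartheta$ with $[\psi_1, \psi_2] = 0$
are unitarily equivalent.
\end{itemize}
\end{thm}

\section{Small projections which dominate reduced K-theory}\label{Sec:Small}

A vector bundle becomes trivial when a thin set is removed from its base.
There are many such sets, with overlap bounded independently of their number.
We get them from the shifted grids familiar in dimension theory.

\begin{lem}\label{Grid}
Let $X$ be a finite complex.
There is an integer $D$ such that for every $m$ there are continuous functions
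$f_1, \ldots, f_m \colon X \to [0, 1]$ with the following properties.
\begin{itemize}
\item[(1)]
Each point of $X$ is in at most $D$ of the sets $\{ f_j > 0 \}$.
\item[(2)]
For each $j$, every vector bundle of constant rank over $X$
is trivial over the closure of $\{ f_j < 1 \}$.
\end{itemize}
\end{lem}

\begin{proof}
Embed $X$ in some $\R^D$, and cover $X$ by contractible open sets.
After dilating, we may assume that the intersection of $X$
with any closed cube of side one lies in a member of this cover.
For $x = (x_1, \ldots, x_D) \in X$, define
\[
d_j (x) = \min_{1 \leq i \leq D} \dist \left( x_i, \, \tfrac{j}{m} + \Z \right)
\quad {\mbox{and}} \quad
f_j (x) = \min \big( 1, \, (2 - 4 m \, d_j (x))_+ \big).
\]
Then $f_j (x) > 0$ exactly when $d_j (x) < \frac{1}{2 m}$.
For each coordinate $i$, at most one $j \in \{ 1, \ldots, m \}$
satisfies $\dist (x_i, \frac{j}{m} + \Z) < \frac{1}{2 m}$.
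This gives~(1).

The closure of $\{ f_j < 1 \}$ is contained in $\{ d_j \geq \frac{1}{4 m} \}$,
which misses the faces of the $j$-th grid.
So it is a finite disjoint union of closed sets,
each contained in a cube of side one.
This gives~(2).
\end{proof}

\begin{lem}\label{Dominate}
Let $X$ and $f_j$ be as in Lemma~\ref{Grid},
let $\theta$ be the trivial line bundle over $X$,
and let $F$ be a vector bundle of constant rank $s$.
Then
\[
\theta^{\oplus s} \precsim
 F \oplus \big( (f_j - \tfrac{1}{2})_+ \, \theta \big)^{\oplus s}.
\]
\end{lem}

\begin{proof}
Let $w$ be an isometric isomorphism from $\theta^{\oplus s}$ to $F$
over the closure of $\{ f_j < 1 \}$.
Then $(1 - f_j) w$ extends by zero to a bundle map $u$ over $X$, and
\[
u^* F u + (f_j - \tfrac{1}{2})_+ \, \theta^{\oplus s}
 = \big[ (1 - f_j)^2 + (f_j - \tfrac{1}{2})_+ \big] \theta^{\oplus s}
 \geq \tfrac{1}{4} \theta^{\oplus s}.
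\]
The conclusion follows from $a + b \precsim a \oplus b$.
\end{proof}

None of the thin sets need be small for all traces at once.
Real rank zero lets us replace them by projections.
Since projections have constant rank on connected spaces,
we can then choose a small one on each component of a later stage.

\begin{prp}\label{Small}
Let $A$ be a unital AH~algebra of real rank zero.
For every $n$ and every $\ep > 0$,
there is a projection $p$ in a matrix algebra over $A$ such that
$\tau (p) < \ep$ for all $\tau \in T (A)$ and
\[
[p] + \Gamma_n \subset K_0 (A)_+.
\]
\end{prp}

\begin{proof}
Put $X = X_n$ and $s = \dim (X) + 1$, and let $D$ be as in Lemma~\ref{Grid}.
Choose $l$ and a projection $\theta \in M_l (A_n)$
which represents the trivial line bundle over $X$.
Choose $m$ with $s (D l + 1) / m < \ep$,
and let $f_1, \ldots, f_m$ be as in Lemma~\ref{Grid}.

Set $a_j = \ph_n (f_j \theta) \in M_l (A)$.
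By~\cite{BP}, the hereditary subalgebra generated by $a_j$
has an approximate identity of projections.
So it contains a projection $e_j$ with $\| a_j - e_j a_j e_j \| < \frac{1}{4}$.
For $\tau \in T (A)$, the functional $f \mapsto \tau (\ph_n (f \theta))$
is integration against a measure $\mu_{\tau}$ on $X$ of mass at most $l$.
Since $e_j \precsim a_j$, Lemma~\ref{Grid}(1) gives
\begin{equation}\label{Eq:Sum}
\sum_{j = 1}^m \tau (e_j) \leq \sum_{j = 1}^m \mu_{\tau} (\{ f_j > 0 \}) \leq D l.
\end{equation}

Approximate the $e_j$ by projections from a finite stage, and then increase the stage.
We obtain $n' \geq n$ and projections $g_j \in M_l (A_{n'})$,
with $\ph_{n'} (g_j)$ equivalent to $e_j$,
such that the elements $b_j = \ph_{n, n'} (f_j \theta)$ satisfy
$\| b_j - g_j b_j g_j \| < \frac{1}{2}$.
Therefore
\begin{equation}\label{Eq:Cu}
\ph_{n, n'} \big( (f_j - \tfrac{1}{2})_+ \, \theta \big)
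 = (b_j - \tfrac{1}{2})_+ \precsim g_j
\quad {\mbox{in $M_l (A_{n'})$.}}
\end{equation}
By~(\ref{Eq:Sum}), the class $(D l + 1) [1] - \sum_j [e_j]$
is strictly positive on all traces.
By Lemma~\ref{Ranks}(1), after increasing $n'$ again we have
\[
\sum_{j = 1}^m \rank_y (g_j) \leq (D l + 1) \, \rank_y (P_{n'})
\quad {\mbox{for all $y \in X_{n'}$.}}
\]
So for each component $Y$ of $X_{n'}$ there is an index $j (Y)$ such that,
on $Y$, the rank of $g_{j (Y)}$ is at most $(D l + 1) / m$ times that of $P_{n'}$.
Let $g \in M_l (A_{n'})$ be the projection which agrees with $g_{j (Y)}$
on each component $Y$.
Set $p = \ph_{n'} (g)^{\oplus s}$.
Then $\tau (p) \leq s (D l + 1) / m < \ep$ for all $\tau \in T (A)$.

Now let $\eta \in K_0 (A_n)$ be any reduced class.
A vector bundle over $X$ of constant rank greater than $\dim (X)$
has a trivial line subbundle.
Hence $\eta = [F] - s [\theta]$ for some vector bundle $F$ of rank $s$.
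Lemma~\ref{Dominate} and~(\ref{Eq:Cu}) give, for every $j$,
\[
\ph_{n, n'} (\theta)^{\oplus s} \precsim \ph_{n, n'} (F) \oplus g_j^{\oplus s}
\]
in matrices over $A_{n'}$.
Using $j = j (Y)$ on the component $Y$,
we get the same relation with $g$ in place of $g_j$.
Thus $[p] + (\ph_n)_* (\eta) \in K_0 (A)_+$.
\end{proof}

\section{AH algebras with real rank zero}\label{Sec:RR}

\begin{thm}\label{Main1}
Let $A$ be a simple unital AH~algebra of real rank zero.
Suppose that $k \cdot \Inf (A)$ is finitely generated for some integer $k \geq 1$.
Then every $x \in K_0 (A)$ with $\rho (x) > 0$ is positive.
In particular, $K_0 (A)$ is weakly unperforated.
\end{thm}

\begin{proof}
We may assume that $A$ is infinite dimensional.
The group $k \Gamma$ is a subgroup of $k \cdot \Inf (A)$, so it is finitely generated.
Hence $k \Gamma \subset \Gamma_n$ for all large $n$.
By both parts of Lemma~\ref{Ranks}, we can choose such an $n$
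for which $x$ comes from a class in $K_0 (A_n)$
whose rank $r_i$ on the $i$-th component of $X_n$ is at least $k$, for all $i$.

Write $r_i = k c_i + d_i$ with $c_i \geq 1$ and $0 \leq d_i < k$.
Let $t_i \in K_0 (A)$ be the image of $[\theta_{n, i}]$, and set
$y = \sum_i c_i t_i$ and $z = \sum_i d_i t_i$.
By~(\ref{Eq:Split}),
\[
x = k y + z + \eta \quad {\mbox{for some $\eta \in \Gamma_n$.}}
\]
Some multiple of $\sum_i t_i$ dominates $[1]$, so $\rho (y) > 0$.
By Proposition~\ref{Small}, there is a projection $p$ with
$\rho (y - [p]) > 0$ and $[p] + \Gamma_n \subset K_0 (A)_+$.

By Lemma~\ref{Ranks}(1), the class $y - [p]$ comes from a class
with nonnegative ranks at some later stage.
Applying~(\ref{Eq:Split}) at that stage gives
\[
y - [p] = w + \zeta, \quad {\mbox{with $w \in K_0 (A)_+$ and $\zeta \in \Gamma$.}}
\]
Therefore
\[
x = z + k w + (k - 1) [p] + \big( [p] + \eta + k \zeta \big).
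\]
The first three terms are positive.
So is the last, because $\eta + k \zeta \in \Gamma_n$.

Finally, if a positive multiple of $x$ is positive and nonzero,
then $\rho (x) > 0$ by simplicity.
So $K_0 (A)$ is weakly unperforated.
\end{proof}

\begin{cor}\label{Equiv}
Let $A$ be as in Theorem~\ref{Main1}, and infinite dimensional.
The following are equivalent:
\begin{itemize}
\item[(1)] The projections over $A$ have cancellation.
\item[(2)] $A$ has stable rank one.
\item[(3)] $A$ is tracially AF.
\item[(4)] $A$ is isomorphic to an AH~algebra with no dimension growth.
\item[(5)] $A$ is $\JS$-stable.
\end{itemize}
\end{cor}

\begin{proof}
In real rank zero, (1) and~(2) are equivalent; see III.2.4 of~\cite{BH}.
Theorems~\ref{Main1} and~\ref{Lin} show that (2) implies (3) and~(4).
Condition~(3) implies~(2) by~\cite{L0}.
Condition~(4) implies~(5) by~\cite{EGL} and~\cite{TW},
and (5) implies~(2) by~\cite{Ro}.
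\end{proof}

Lin's classification theorem~\cite{L3} now gives the following.

\begin{cor}\label{Class}
Simple unital AH~algebras with real rank zero, stable rank one
and finitely generated $K_0$-group are classified by
$(K_0, \, (K_0)_+, \, [1], \, K_1)$.
No condition on $K_1$, on the traces, or on dimension growth is needed.
\end{cor}

\begin{rmk}
The hypothesis on $\Inf (A)$ is used once.
The class $\zeta$ appears only after $p$ has been chosen,
and $p$ must nevertheless dominate $\eta + k \zeta$.
In general $\zeta$ comes from a later stage than $n$,
and replacing $p$ by a projection adapted to that stage changes~$\zeta$.
\end{rmk}

\section{Approximate divisibility and the Riesz property}\label{Sec:AD}

Following~\cite{BKR}, a separable unital C*-algebra $A$ is
{\emph{approximately divisible}} if for every finite set $S \subset A$
and every $\ep > 0$ there is a finite dimensional unital subalgebra $F \subset A$,
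with no commutative summand, such that $\| a b - b a \| < \ep$
for all $a \in S$ and all contractions $b \in F$.
Homomorphisms from finite dimensional algebras to $A_{\infty}$ lift to $l^{\infty} (A)$.
So it suffices to find a unital homomorphism
$M_2 \oplus M_3 \to A_{\infty} \cap \iota (A)'$.

\begin{lem}\label{Scale}
Let $A$ be a simple separable unital nuclear $\JS$-stable C*-algebra
with $T (A) \neq \varnothing$.
Suppose that $\overline{\rho (K_0 (A))}$ is a linear subspace of $\Aff (T (A))$.
Then there is a homomorphism $\delta \colon K_0 (A) \to K_0 (A_{\infty})$ such that
$5 \, q_* \circ \delta = 2 \, q_* \circ \iota_*$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the group of sequences $(x_n)$ in $K_0 (A)$
with $\sup_n \| \rho (x_n) \| < \infty$.
Given such a sequence, choose an integer $N > \sup_n \| \rho (x_n) \|$.
Both $N [1] + x_n$ and $N [1] - x_n$ are positive.
By cancellation, there are projections $p_n \in M_{2 N} (A)$
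with $[p_n] = N [1] + x_n$.
Define
\[
\beta ((x_n)) = [(p_n)] - N [1] \in K_0 (A_{\infty}).
\]
By cancellation again, projections of bounded matrix size with equal $K_0$-classes
are equivalent in matrices of bounded size.
So $\beta$ is a well defined homomorphism on $\Lambda$,
and it vanishes on sequences which are eventually zero.
The limit trace given by $(\tau_n)$ and $\omega$ takes the value
$\lim_{\omega} \rho (x_n) (\tau_n)$ on $\beta ((x_n))$.

Enumerate $K_0 (A)$ as $g_1, g_2, \ldots$,
and let $G_n$ be the subgroup generated by $g_1, \ldots, g_n$.
It is the direct sum of a finite group and a free group of finite rank.
For each element $b$ of a basis of the free part,
the function $\frac{2}{5} \rho (b)$ can be approximated arbitrarily well
by elements of $\rho (K_0 (A))$.
So there is a homomorphism $\delta_n \colon G_n \to K_0 (A)$,
vanishing on the finite part, such that
\[
\big\| \rho (\delta_n (g_i)) - \tfrac{2}{5} \rho (g_i) \big\| < \tfrac{1}{n}
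\quad {\mbox{for $1 \leq i \leq n$.}}
\]
Put $\delta_n (x) = 0$ for $x \notin G_n$,
and define $\delta (x) = \beta ((\delta_n (x)))$.
Then $\delta$ is a homomorphism,
and $5 \delta (x) - 2 \iota_* (x)$ vanishes on every limit trace.
By Theorem~\ref{Lifts}, its image in $K_0 (A^{\infty})$ is zero.
\end{proof}

\begin{thm}\label{Main2}
Let $A$ be a simple separable unital nuclear C*-algebra
which satisfies the UCT and has a tracial state.
The following are equivalent:
\begin{itemize}
\item[(1)]
$A$ is approximately divisible.
\item[(2)]
$A$ is $\JS$-stable, and every element of $K_0 (A)_+$
has the form $2 y + 3 z$ with $y, z \in K_0 (A)_+$.
\item[(3)]
$A$ is $\JS$-stable, and $\overline{\rho (K_0 (A))}$
is a linear subspace of $\Aff (T (A))$.
\end{itemize}
\end{thm}

\begin{proof}
The first two implications are known from~\cite{BKR} and~\cite{TW};
we include the short K-theoretic arguments.

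$(1) \Longrightarrow (2)$:
The algebra $A$ is $\JS$-stable by~\cite{TW}.
Let $p \in M_l (A)$ be a projection.
Choose $F = \bigoplus_i M_{n_i} \subset A$, unital and with all $n_i \geq 2$,
which approximately commutes with the entries of $p$.
Averaging over the unitary group of $F$ and applying functional calculus
gives an equivalent projection $p'$ which commutes with $1_l \otimes F$.
If $e_i$ is a minimal projection of the $i$-th summand of $1_l \otimes F$,
then $[p] = \sum_i n_i [p' e_i]$.
Each $n_i$ is a sum of twos and threes.

$(2) \Longrightarrow (3)$:
Let $x \in K_0 (A)_+$.
Iterating~(2) $m$ times gives $x = \sum_i n_i x_i$,
with $x_i \geq 0$ and $n_i \geq 2^m$.
For $t \in \R$,
\[
\Big| \, t \rho (x) - \rho \Big( \sum_i \lfloor t n_i \rfloor x_i \Big) \Big|
 \leq \sum_i \rho (x_i) \leq 2^{- m} \rho (x).
\]
Since $K_0 (A)_+$ generates $K_0 (A)$,
the closed group $\overline{\rho (K_0 (A))}$ is invariant under real scalars.

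$(3) \Longrightarrow (1)$:
Set $C = A \otimes (M_2 \oplus M_3)$,
and define $j \colon A \to C$ by $j (a) = a \otimes 1$.
Identify $K_0 (C)$ with $K_0 (A) \oplus K_0 (A)$,
so that $j_* (x) = (2 x, 3 x)$.
For $i = 2, 3$, let $r_i \in KK (C, A)$ be the class of the projection onto
$A \otimes M_i$ followed by the Morita equivalence with $A$.
Then $r = r_3 - r_2$ satisfies
\begin{equation}\label{Eq:Left}
r \circ [j] = 1 \in KK (A, A).
\end{equation}

A unital copy of $M_5$ in $A^{\infty} \cap q \iota (A)'$
gives a unital homomorphism $A \otimes M_5 \to A^{\infty}$ extending $q \iota$.
Let $\vartheta \colon C \to A^{\infty}$ be its restriction along the
block diagonal inclusion $M_2 \oplus M_3 \subset M_5$.
Because $A \otimes M_5$ is simple and unital,
$\vartheta$ sends nonzero elements to full elements.
We have
\[
\vartheta \circ j = q \iota
\quad {\mbox{and}} \quad
5 \, \vartheta_* (x, y) = q_* \iota_* (x + y).
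\]

We first lift $\vartheta$.
With $\delta$ as in Lemma~\ref{Scale},
define $\alpha \colon K_0 (C) \to K_0 (A_{\infty})$ by
\[
\alpha (x, y) = (3 \delta - \iota_*) (x) + (\iota_* - 2 \delta) (y).
\]
Then $\alpha (2 x, 3 x) = \iota_* (x)$, so $\alpha ([1]) = [1]$.
Also $5 \, q_* \alpha (x, y) = q_* \iota_* (x + y)$.
Since $K_0 (A^{\infty})$ is torsion free, $q_* \circ \alpha = \vartheta_*$.
By the UCT for $C$, there is $\kappa \in KK (C, A_{\infty})$ which induces $\alpha$.
Since $K_1 (A^{\infty}) = 0$ and $K_0 (A^{\infty})$ is divisible,
the UCT also shows that an element of $KK (C, A^{\infty})$
is determined by its action on $K_0$.
Hence $[q] \circ \kappa = [\vartheta]$.
By Theorem~\ref{Lifts}(1), there is a unital lift
$\psi \colon C \to A_{\infty}$ of $\vartheta$.

We now correct $\psi$ so that it extends $\iota$.
Both $\iota$ and $\psi \circ j$ are unital lifts of $q \iota$.
So $\lambda = [\iota, \, \psi \circ j] \in KL (A, J_A)$
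is defined, and $\lambda_* ([1]) = 0$.
By~(\ref{Eq:Left}), $r_* ([1_C]) = [1_A]$,
so $\lambda \circ r \in KL (C, J_A)$ also vanishes on the class of the unit.
Theorem~\ref{Lifts}(2) provides a unital lift $\psi'$ of $\vartheta$
with $[\psi', \psi] = \lambda \circ r$.
Using~(\ref{Eq:Left}) once more,
\[
[\psi' \circ j, \, \iota]
 = [\psi' \circ j, \, \psi \circ j] - [\iota, \, \psi \circ j]
 = \lambda \circ r \circ [j] - \lambda = 0.
\]
By Theorem~\ref{Lifts}(3), applied to $q \iota$,
there is a unitary $u \in A_{\infty}$ such that
$u \psi' (a \otimes 1) u^* = \iota (a)$ for all $a \in A$.
Then $b \mapsto u \psi' (1 \otimes b) u^*$ is a unital homomorphism
from $M_2 \oplus M_3$ to $A_{\infty} \cap \iota (A)'$.
\end{proof}

The Toms--Winter conjecture was recently proved; see~\cite{EH, OA, Th}.
So, for infinite dimensional $A$, one may replace $\JS$-stability in (2) and~(3)
by strict comparison.

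\begin{cor}\label{Riesz}
Let $A$ be as in Theorem~\ref{Main2}, and $\JS$-stable.
Then $K_0 (A)$ is a Riesz group if and only if one of the following holds:
\begin{itemize}
\item[(1)]
$K_0 (A)$ is isomorphic to $\Z$ with its usual order.
\item[(2)]
The state space of $K_0 (A)$ is a Choquet simplex,
and $A$ is approximately divisible.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (1) is sufficient, and (2) is sufficient by Corollary~3.15 of~\cite{BKR}.

Suppose that $G = K_0 (A)$ is a Riesz group.
Its state space $S$ is a Choquet simplex, by Corollary~10.6 of~\cite{Gd}.
Assume first that $G$ has a minimal nonzero positive element $v$.
Every positive element is dominated by a multiple of $v$,
so by Riesz decomposition it is a multiple of $v$.
Thus (1) holds.

Otherwise, each $x > 0$ is a sum $y + z$ with $y, z > 0$.
Since $y$ is dominated by a multiple of $z$,
Riesz decomposition gives $w > 0$ with $w \leq y$ and $w \leq z$.
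Thus $2 w \leq x$.
Iterating, we see that no state on $G$ has discrete range.
Theorem~3.5 of~\cite{Pd} then shows that the image of $G$ is dense in $\Aff (S)$;
it is used in the same way in the proof of Theorem~4.2 of~\cite{Ph}.
The map $\rho$ factors through the contractive linear map $\Aff (S) \to \Aff (T (A))$.
So $\overline{\rho (G)}$ is a linear subspace, and Theorem~\ref{Main2} gives~(2).
\end{proof}

\begin{cor}\label{RSH}
Let $A$ be a separable simple unital direct limit of recursive subhomogeneous algebras.
Assume that $A$ is infinite dimensional and has no dimension growth.
Then $A$ is approximately divisible if and only if
$\overline{\rho (K_0 (A))}$ is a linear subspace of $\Aff (T (A))$.
The criterion of Corollary~\ref{Riesz} applies to $A$.
If $K_0 (A)$ is a Riesz group and $A$ has Property~(SP),
then $A$ is approximately divisible.
\end{cor}

\begin{proof}
The algebra $A$ is nuclear, has a tracial state, and satisfies the UCT.
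It has finite decomposition rank by~\cite{W1}, so it is $\JS$-stable by~\cite{W3}.
This gives the first two statements.
By Theorem~4.1 of~\cite{Ph}, Property~(SP) gives nonzero positive classes
of arbitrarily small trace.
This excludes case~(1) of Corollary~\ref{Riesz}.
\end{proof}

The last statement answers the question raised in~\cite{Ph}
just before Theorem~4.4.

\section{Examples}\label{Sec:Exs}

The first example is approximately divisible,
although none of the earlier sufficient conditions applies to it.
It modifies Example~5.7 of~\cite{Ph},
where approximate divisibility comes from a UHF tensor factor.

\begin{exa}
Let $V = \{ v \in \R^4 \colon v_1 + v_2 = v_3 + v_4 \}$.
Put $L = V \cap \Z^4$ and $G = L + \sqrt{2} \, L$.
Then $G$ is finitely generated and dense in $V$, and contains $(1, 1, 1, 1)$.
Identify $\R^4$ with $\Aff (\Delta)$, where $\Delta$ is the simplex with four vertices.
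Theorem~5.3 of~\cite{Ph} gives a simple unital direct limit $A$
of recursive subhomogeneous algebras, with no dimension growth,
such that $T (A) = \Delta$, $K_0 (A) = G$, and $\rho$ is the inclusion.
By Corollary~\ref{RSH}, $A$ is approximately divisible.

The state space of $G$ is the image of $\Delta$ under restriction to $V$,
which is a parallelogram.
So $G$ is not a Riesz group.
By the results recalled in~\cite{Ph},
$A$ does not have real rank zero,
and it is not an AH~algebra with slow dimension growth.
Since $G$ is finitely generated and torsion free,
$A$ absorbs no UHF algebra of infinite type.
\end{exa}

The second example is the simplest case of Theorem~\ref{Main1}
not covered by~\cite{L2}.

\begin{exa}
Let $\gamma$ be irrational.
Let $A$ be a simple unital AH~algebra with real rank zero, stable rank one,
a unique tracial state, and $K_1 (A) = 0$.
Suppose that $K_0 (A) \cong \Z^3$ as a group, with $\rho (a, b, c) = a + b \gamma$.
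Assume nothing about the order on $K_0 (A)$ or the dimensions of the base spaces.
Here $\Inf (A) \cong \Z$.
By Theorem~\ref{Main1}, the nonzero positive classes are exactly those
with $a + b \gamma > 0$, so $K_0 (A)$ is a dimension group.
By Corollary~\ref{Class}, $A$ is an AF~algebra.
\end{exa}

\end{document}
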